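# Latin hypercubes with many factors and optimal discrepancy in all two-dimensional projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong orthogonal arrays were introduced by He and Tang to make designs for computer experiments space-filling in low dimensions. We ask how many factors a design can have if every pair of them is to be as uniform as a single pair can be. We construct Latin hypercubes with $n$ runs and $\exp(c\sqrt{\log n})$ factors in which every two-dimensional projection has star discrepancy of the optimal order $n^{-1}\log n$. The construction rests on a characterization, up to a logarithmic factor in the strength, of when linear arrays exist in which every two columns form a strong orthogonal array of index one. In every fixed prime power base, this determines the exponent of the least possible strength. In three-dimensional projections, by contrast, the discrepancy must grow as a power of the number of factors.

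## 1. Introduction

A simulator often has many inputs, of which only a few act together, and the experimenter does not know in advance which ones. Designs for computer experiments are therefore judged by their projections. Latin hypercubes [McKay, Beckman and Conover (1979)] settle the one-dimensional case, and those based on orthogonal arrays [Tang (1993)] also balance a coarse grid in higher dimensions. The strong orthogonal arrays of He and Tang (2013, 2014) balance grids of many shapes at once. Much later work concentrates on pairs of factors; see He, Cheng and Tang (2018) and Sun, Wang and Xu (2019).

For a single pair the best possible behavior is known. There are $n$ points in the unit square for which the number of points in every anchored rectangle differs from $n$ times its area by $O(\log n)$, and no set does better [Schmidt (1972)]. The natural question is how many factors can have this property in all their pairs.

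Existing methods pay for each additional factor. A strong orthogonal array of index one in base $s$ has at most $s+1$ factors, so the base, and with it the standard discrepancy bound, grows with the number $m$ of factors. In a fixed base, the known bounds on the quality parameters of pairs grow like $\log m$; see Schmid (2001), and Joe and Kuo (2008) for a numerical search. Paulin et al. (2021) make consecutive pairs perfect, but not all pairs. Every bound of order $\log n$ for all pairs that we know of carries a factor that is at least a power of $m$. Such bounds give the optimal order for boundedly many factors, and a power of $\log n$ for $(\log n)^{O(1)}$ factors.

This article shows that the power of $m$ can be removed entirely for as many as $\exp(c\sqrt{\log n})$ factors. The main step shows that two columns can be stratified on the grids of *all* shapes as soon as this can be arranged for the most elongated shape, at the cost of a logarithmic factor in the strength.

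Section 2 gives notation and background. Section 3 states the results, and Section 4 describes the construction. Section 5 contains a discussion, and the proofs are in the Appendix.

## 2. Notation and background

Consider arrays with $n=s^t$ rows, called runs, and levels $0,1,\ldots,s^t-1$. Each level is written with $t$ digits in base $s$, the most significant first. Two columns form a strong orthogonal array $\mathrm{SOA}(s^t,2,s^t,t)$ if, for each $0\le k\le t$, the first $k$ digits of one and the first $t-k$ digits of the other determine the run. Equivalently, they give a $(0,t,2)$-net in base $s$ [Niederreiter (1992)].

**Definition 1.** Let $m,t\ge2$. An $s^t\times m$ array is a *pairwise strong orthogonal array*, denoted by $\mathrm{PSOA}(m,s,t)$, if every two of its columns form an $\mathrm{SOA}(s^t,2,s^t,t)$. We call $t$ its strength. For a prime power $s$, the array is *linear* if its runs are indexed by $\mathbb F_s^t$ and each digit of each column is a linear function of the run, followed by a bijection $\mathbb F_s\to\{0,\ldots,s-1\}$.

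Such an array is a Latin hypercube, that is, each column is a permutation of $0,\ldots,n-1$. We place a Latin hypercube in the unit cube by sending level $a$ to $(a+\frac12)/n$. For a set $J$ of columns, let
$$
\Delta(J)=\sup_B\bigl|\#\{\text{runs whose projection on }J\text{ lies in }B\}-n\operatorname{vol}(B)\bigr|,
$$
where $B$ ranges over the boxes $\prod_{j\in J}[0,z_j)$ in the unit cube. Thus $\Delta(J)/n$ is the star discrepancy of the projection. Schmidt's theorem gives $\Delta(J)\ge c\log n$ whenever $|J|=2$. Here and below, $c$, $C$ and implied constants are positive and absolute unless stated otherwise.

Suppose columns $x,y$ form an $\mathrm{SOA}(s^t,2,s^t,t)$, and let $1\le k\le t$. A *$k$-cell* is a set of runs with prescribed first $k-1$ digits of $x$ and prescribed first $t-k$ digits of $y$. It has $s$ runs. On these runs, digit $k$ of $x$ and digit $t-k+1$ of $y$ each take every value once. Let $N(i,j)$ count the runs of the cell for which these two digits are less than $i$ and $j$, respectively. Define $\delta_k$ as the maximum of $|N(i,j)-ij/s|$ over all $k$-cells and all integers $0\le i,j\le s$. Clearly $\delta_k\le s$.

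The next lemma is a form of the usual discrepancy estimate for planar nets. The idea of improving that estimate by permuting digits goes back to Faure (1981).

**Lemma 1.** *We have $\Delta(\{x,y\})\le1+\sum_{k=1}^t(\delta_k+2)$.*

## 3. Pairwise strong orthogonal arrays with many factors

**Definition 2.** A *tangent system* of size $m$ in $\mathbb F_s^d$ consists of vectors $u_x,v_x\in\mathbb F_s^d$, indexed by a set of $m$ elements, such that $u_x\cdot v_y=0$ if and only if $x=y$.

This is an induced matching between points and hyperplanes. For $d=3$ it is known as a strong representative system [Illés, Szőnyi and Wettl (1991)].

**Theorem 1.** *Let $s$ be a prime power and $m\ge2$. If a linear $\mathrm{PSOA}(m,s,t)$ exists, then $\mathbb F_s^t$ contains a tangent system of size $m$. Conversely, if $\mathbb F_s^d$ contains a tangent system of size $m$, then a linear $\mathrm{PSOA}(m,s,t)$ exists for some*
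$$
t\le32(d+2)\lceil\log_s m\rceil .
$$

The first assertion uses only the $s\times s^{t-1}$ grid. The converse produces all the other grids, and its proof is constructive.

Let $t(m,s)$ be the least strength of a linear pairwise strong orthogonal array with $m$ factors in base $s$.

**Theorem 2.** (a) *Let $s=p^f$ with $p$ prime, and put $\kappa=f(p-1)$. For all $m\ge2$,*
$$
(m-1)^{1/\kappa}\le t(m,s)\le32\bigl(\kappa\lceil m^{1/\kappa}\rceil+2\bigr)\lceil\log_s m\rceil .
$$
*In particular, $t(m,s)=m^{1/\kappa+o(1)}$ for fixed $s$.*

(b) *For every integer $r\ge1$ and prime $p\ge r^3$, there is a linear $\mathrm{PSOA}(m,p,t)$ with $m\ge p^{r/3}$ and $t\le32r(r+4)$.*

The lower bound in (a) is the $p$-rank argument used by Blokhuis and Moorhouse (1995). The tangent systems for (b) come from convexity over the integers, in the manner of Behrend (1946).

By Lemma 1, the arrays in (b) satisfy $\Delta(J)=O(r^2m^{3/r})$ for all pairs $J$, and they have $m^{O(r)}$ runs. Hence, for each fixed $\varepsilon>0$, a number of runs polynomial in $m$ suffices for $\Delta(J)=O_\varepsilon(m^\varepsilon)$.

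The next theorem is our main result.

**Theorem 3.** *For every integer $r\ge2$ there is a Latin hypercube with $2^r$ factors and $n$ runs, where $cr^2\le\log n\le Cr^2$, such that*
$$
\Delta(J)\le C\log n\qquad\text{for every pair }J\text{ of columns}.
$$

These designs have at least $\exp(c\sqrt{\log n})$ factors, and by Schmidt's theorem every pair has discrepancy of the best possible order. They are linear arrays in a prime base of order $\sqrt{\log n}$. By Theorem 2(a), no linear pairwise strong orthogonal array with the same base and run size has more than $\exp(C\sqrt{\log n}\,\log\log n)$ factors.

The phenomenon is confined to pairs. The following simple consequence of the bound of Welch (1974) shows this.

**Theorem 4.** *Every Latin hypercube with $n$ runs and $m\ge3$ factors has a set $J$ of three columns with*
$$
\Delta(J)\ge\tfrac1{12}\min\{n,\lfloor(m-1)/2\rfloor\}^{1/2}.
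$$

## 4. Construction of the arrays

Over a field $K$ with at least $m$ elements, pairwise strong orthogonal arrays are easy to find. The difficulty lies in splitting a digit in $K$ into digits in a small subfield $F$. The digits of two factors are linked by a multiplier in $K$ that depends on the pair, and no single splitting suits all multipliers. We take each multiplier twice and combine one copy with a conjugate of the other, which moves it into a subfield of half the degree. This step needs an auxiliary multiplier that already lies in $F$. The tangent system supplies the first one.

Fix an index set $X$ with $m\ge2$ elements. A *kernel* of order $h$ over a field assigns an invertible $h\times h$ matrix $A(x,y)$ to every ordered pair of distinct $x,y\in X$. It is a *difference kernel* if $A(x,y)=\alpha_x-\alpha_y$ for some matrices $\alpha_x$. Direct sums of difference kernels are difference kernels. The kernels $A(x,y)$ and $L_xA(x,y)R_y$, with all $L_x$ and $R_y$ invertible, are *equivalent*.

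Partition a kernel so that its diagonal blocks are square, and suppose that all leading block submatrices are invertible for every pair. Block Gaussian elimination then produces a sequence of kernels, its *pivots*. We write
$$
A\to(A_1,\ldots,A_\ell)
$$
if some kernel equivalent to $A$ has pivots $A_1,\ldots,A_\ell$. We use two rules.

(R1) If $A\to(A_1,\ldots,A_\ell)$ and $A_i\to(B_1,\ldots,B_k)$, then $A_i$ may be replaced by $B_1,\ldots,B_k$ in the first list.

(R2) If $A\to(A_1,\ldots,A_\ell)$ and $B\to(B_1,\ldots,B_\ell)$, then $A\oplus B\to(A_1\oplus B_1,\ldots,A_\ell\oplus B_\ell)$. Blocks of order zero are allowed.

For (R1), multiplying the $i$th block row by $L_x$ and the $i$th block column by $R_y$ changes $A_i$ to $L_xA_iR_y$ and leaves the other pivots unchanged. The elimination of this block can then be done in stages. Rule (R2) follows by permuting rows and columns.

The first lemma turns kernels into arrays.

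**Lemma 2.** *Let $A$ be a difference kernel of order $h$ over $\mathbb F_s$ with $A\to(\lambda_1,\ldots,\lambda_h)$, all pivots being of order one. Then there is a linear $\mathrm{PSOA}(m,s,t)$ with $t=2h$ and columns indexed by $X$. Moreover, for $x\ne y$ and $k\le h$, the digits, regarded as field elements, satisfy on every $k$-cell*
$$
(\text{digit }k\text{ of }x)=\lambda_k(x,y)\cdot(\text{digit }t-k+1\text{ of }y)+\text{constant}. \tag{1}
$$

Now let $F=\mathbb F_s$, and let $K$ be an extension whose degree $g$ is a power of two. For $\gamma\in K$, let $[\gamma]$ be the $g\times g$ matrix of multiplication by $\gamma$ in a fixed basis over $F$. The next lemma is the key step. The block identity in its proof is a relative of Whitehead's lemma in algebraic $K$-theory.

**Lemma 3.** *Let $\mu$ and $\gamma$ be kernels of order one over $F$ and $K$, respectively. Then, over $F$,*
$$
\mu I_{2g}\oplus[\gamma]\oplus[\gamma]\to(\lambda_1,\ldots,\lambda_{4g}),
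$$
*where all pivots have order one and all but at most two are equal to $\mu$.*

To apply this lemma we need two difference kernels over $K$ such that, in each position, one of the two pivots lies in $F$. The second kernel below uses Pascal matrices, as in Faure (1982).

**Lemma 4.** *Suppose that $|K|\ge m$ and that $(u_x,v_x)_{x\in X}$ is a tangent system in $F^d$. Put $Q(x,y)=u_x\cdot v_y$. For some $e$ with $d+2\le e\le2d+4$, there are difference kernels $S$ and $U$ of order $e$ over $K$ with*
$$
S\to(Q,\gamma_2,\ldots,\gamma_e),\qquad U\to(\gamma_1,1,\ldots,1),
$$
*where $\gamma_1,\ldots,\gamma_e$ are kernels of order one over $K$.*

Replace every entry $z$ of $S\oplus S\oplus U\oplus U$ by $[z]$. This gives a difference kernel $A$ of order $4ge$ over $F$. Since $z\mapsto[z]$ is a ring homomorphism, (R2) yields
$$
A\to\bigl(QI_{2g}\oplus[\gamma_1]\oplus[\gamma_1],\ \ I_{2g}\oplus[\gamma_2]\oplus[\gamma_2],\ \ldots,\ I_{2g}\oplus[\gamma_e]\oplus[\gamma_e]\bigr).
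$$
Applying Lemma 3 to each block, and then (R1) and Lemma 2, we obtain the following.

**Proposition 1.** *Suppose that $\mathbb F_s^d$ contains a tangent system of size $m$, and let $g$ be a power of two with $s^g\ge m$. For some $e$ with $d+2\le e\le2d+4$, there is a linear $\mathrm{PSOA}(m,s,8ge)$ satisfying (1) in which all but at most $4g+2e$ of the $\lambda_k$ are identically one.*

The last clause is what gives the optimal order in Theorem 3. Where $\lambda_k=1$, a single permutation of digits serves all pairs of factors at once.

## 5. Discussion and future work

Theorems 3 and 4 separate two dimensions from three. A bound $\Delta(J)\le(\log n)^{O(1)}$ for all triples allows only $(\log n)^{O(1)}$ factors. For all pairs, even the optimal bound allows more factors than any power of $\log n$.

We have not determined the largest number of factors compatible with optimal discrepancy in all pairs. Theorem 2(a) restricts only linear arrays in a given base, so larger bases or nonlinear designs may allow a power of $n$. In our construction, the square in $\log n\asymp(\log m)^2$ comes from using the tangent system once for each coordinate of $K$ over $F$.

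The run sizes in Theorem 3 are special prime powers, and they are far too large for practical experiments. It would be useful to treat all run sizes, and to search for small pairwise strong orthogonal arrays starting from tangent systems.

## Appendix

**Proof of Lemma 1.** Rounding the sides of an anchored box to multiples of $1/n$, without changing the runs it contains, changes $n$ times its area by at most $1$. It therefore suffices to compare $\#\{x<a,\ y<b\}$ with $ab/n$ for integers $0\le a,b\le n$. The two are equal if $a=n$, so let $a<n$ have digits $a_1,\ldots,a_t$.

The set $\{x<a\}$ is the disjoint union of sets $E_1,\ldots,E_t$. Here $E_k$ consists of the runs for which the first $k-1$ digits of $x$ agree with those of $a$ and digit $k$ is less than $a_k$. Thus $|E_k|=a_ks^{t-k}$.

Write $b=b's^k+b''$ with $0\le b''<s^k$. The strong orthogonal array property shows that exactly $a_kb'=|E_k|b's^k/n$ runs of $E_k$ have $y<b's^k$. The other runs of $E_k$ with $y<b$ lie in a single $k$-cell, and their number is to be compared with $a_kb''/s^k$. Rounding $b''$ down to a multiple of $s^{k-1}$ changes each of these two quantities by at most $1$, and afterwards they differ by at most $\delta_k$. Summing over $k$ proves the lemma. ∎

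**Proof of Lemma 2.** Let $A(x,y)=\alpha_x-\alpha_y$, and choose $L_x,R_y$ so that $M(x,y)=L_xA(x,y)R_y$ has pivots $\lambda_1,\ldots,\lambda_h$. Index the runs by $(w,w')\in\mathbb F_s^h\times\mathbb F_s^h$. The first $h$ digits of column $x$ are the coordinates of $L_x(\alpha_xw-w')$. Its last $h$ digits are the coordinates of $R_x^{-1}w$ in reverse order.

Let $x\ne y$ and $0\le k\le h$. The first $t-k$ digits of $y$ vanish exactly when $w'=\alpha_yw$ and $w=R_yz$ with $z_{k+1}=\cdots=z_h=0$. On this subspace, the first $h$ digits of $x$ are the coordinates of $M(x,y)z$. The leading minor of order $k$ of $M(x,y)$ is nonzero, so the first $k$ digits of $x$ vanish only if $z=0$. Hence these $k$ digits of $x$ and $t-k$ digits of $y$ determine the run. The case $k>h$ follows by exchanging $x$ and $y$.

For $1\le k\le h$, digit $t-k+1$ of $y$ equals $z_k$ on the same subspace. If the first $k-1$ coordinates of $M(x,y)z$ vanish, then elimination shows that its $k$th coordinate is $\lambda_k(x,y)z_k$. This is (1) for the $k$-cell through the origin, and the other $k$-cells are its translates. ∎

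**Proof of Lemma 3.** For kernels $Z,A,B$ of the same order,
$$
\begin{pmatrix}I&0&I\\0&I&0\\I&0&0\end{pmatrix}
\begin{pmatrix}Z&0&0\\0&A&0\\0&0&B\end{pmatrix}
\begin{pmatrix}I&0&I\\I&0&0\\0&I&0\end{pmatrix}
=\begin{pmatrix}Z&B&Z\\A&0&0\\Z&0&Z\end{pmatrix}.
$$
The outer factors are invertible over every field. Eliminating the first block on the right leaves
$$
\begin{pmatrix}-AZ^{-1}B&-A\\-B&0\end{pmatrix},
$$
and eliminating the next leaves $B(AZ^{-1}B)^{-1}A=Z$. Therefore
$$
Z\oplus A\oplus B\to(Z,\,-AZ^{-1}B,\,Z). \tag{2}
$$

We use induction on $g$. For $g=1$ the kernel is diagonal, with pivots $\mu,\mu,\gamma,\gamma$.

For $g\ge2$, let $K'$ be the subfield of $K$ of degree $g/2$ over $F$, and let $\sigma$ be the nontrivial automorphism of $K$ over $K'$. Conjugation by the matrix of the $F$-linear map $\sigma$ shows that $[\gamma]$ is equivalent to $[\sigma(\gamma)]$. By (2),
$$
\mu I_g\oplus[\gamma]\oplus[\gamma]\to(\mu I_g,[\gamma'],\mu I_g),\qquad \gamma'=-\gamma\,\sigma(\gamma)/\mu .
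$$
The kernel $\gamma'$ takes nonzero values in $K'$. Since $K$ has dimension two over $K'$, a constant change of basis turns $[\gamma']$ into $[\gamma']'\oplus[\gamma']'$, where $[\,\cdot\,]'$ denotes the matrix of multiplication on $K'$. Using (R2) to attach the unused summand $\mu I_g$ to the middle pivot, we obtain
$$
\mu I_{2g}\oplus[\gamma]\oplus[\gamma]\to\bigl(\mu I_g,\ \ \mu I_g\oplus[\gamma']'\oplus[\gamma']',\ \ \mu I_g\bigr).
$$
The middle block is the case $g/2$ of the lemma, and each outer block has $g$ pivots equal to $\mu$. Rule (R1) completes the induction. ∎

**Proof of Lemma 4.** Let $p$ be the characteristic. Consecutive integers of the form $ap^i$, with $1\le a<p$ and $i\ge0$, have ratio at most two. We may therefore choose $e$ of this form with $d+2\le e\le2d+4$. All base $p$ digits of $e-1$ below the leading one equal $p-1$. By Lucas's theorem,
$$
\binom{e-1}{j}\not\equiv0\pmod p\qquad(0\le j\le e-1). \tag{3}
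$$
Choose distinct elements $\xi_x\in K$, and write $\eta=\xi_x-\xi_y$.

*The kernel $S$.* Extend $u_x$ and $v_x$ to vectors of length $e-1$ by prefixing $0$ to $u_x$, prefixing $1$ to $v_x$, and appending zeros to both. This does not change $Q$. Set
$$
\alpha_x=\begin{pmatrix}\xi_x&u_x^{\mathsf T}\\0&\xi_xI_{e-1}\end{pmatrix},\qquad S(x,y)=\alpha_x-\alpha_y .
$$
Then $\det S=\eta^e\ne0$. Let $\epsilon_1,\ldots,\epsilon_e$ be the standard basis of $K^e$, and let $R_y$ have columns $(0,v_y),\epsilon_1,\epsilon_3,\ldots,\epsilon_e$. It is invertible because $v_y$ begins with $1$.

Since $u_y\cdot v_y=0$, the first column of $S(x,y)R_y$ is $(Q,\eta v_y)$. The second is $\eta\epsilon_1$, and for $k\ge3$ the $k$th is $\eta\epsilon_k$ plus a multiple of $\epsilon_1$. The first leading minor is thus $Q$. For $k\ge2$, expanding the leading minor of order $k$ along its second column leaves a triangular matrix with diagonal entries $\eta$, so this minor is $-\eta^k$. Hence
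$$
S\to(Q,-\eta^2/Q,\eta,\ldots,\eta).
$$

*The kernel $U$.* Take $U(x,y)=\eta I_e$. The Pascal matrices
$$
T(z)=\Bigl(\tbinom ji z^{j-i}\Bigr)_{0\le i,j<e}
$$
are upper unitriangular and satisfy $T(z)T(z')=T(z+z')$. So $U$ is equivalent to $T(\xi_x)\,U\,T(-\xi_y)=\eta T(\eta)$.

Move the last column of this matrix to the front. The leading minor of order $k$ then uses rows $0,\ldots,k-1$ and the original columns $e-1,0,\ldots,k-2$. Expansion along row $k-1$ gives
$$
\pm\eta^k\binom{e-1}{k-1}\eta^{e-k}=\pm\binom{e-1}{k-1}\eta^e .
$$
By (3), the first pivot is $\eta^e$ and the others are nonzero constants. Scaling rows gives $U\to(\eta^e,1,\ldots,1)$. ∎

**Proof of Theorem 1.** Given a linear $\mathrm{PSOA}(m,s,t)$, let $u_x$ represent the linear function giving the first digit of column $x$. Let $v_y$ be a nonzero vector on which the first $t-1$ digit functions of column $y$ vanish. Since $t\ge2$, we have $u_x\cdot v_x=0$. For $x\ne y$, the first digit of $x$ and the first $t-1$ digits of $y$ determine the run, so $u_x\cdot v_y\ne0$.

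For the converse, apply Proposition 1 with the least power of two $g$ for which $s^g\ge m$. Then $g\le2\lceil\log_sm\rceil$, and so $t=8ge\le32(d+2)\lceil\log_sm\rceil$. ∎

**Proof of Theorem 2.** (a) For a tangent system of size $m$ in $\mathbb F_s^t$, the matrix $(u_x\cdot v_y)$ has rank at most $t$. Rank is submultiplicative under entrywise products, and it is unchanged when every entry is raised to the power $p$. Since $s-1=(p-1)(1+p+\cdots+p^{f-1})$, the entrywise $(s-1)$th power of the matrix has rank at most $t^\kappa$. This power is the all-ones matrix minus the identity, which has rank at least $m-1$. With Theorem 1, this gives the lower bound.

For the upper bound, let $a=\lceil m^{1/\kappa}\rceil$. Take for $X$ any $m$ distinct $f\times(p-1)$ arrays with entries in $\{1,\ldots,a\}$. Let $\theta_1,\ldots,\theta_f$ be a basis of $\mathbb F_s$ over $\mathbb F_p$, and put
$$
Q(x,y)=\sum_{i=1}^f\theta_i\sum_{j=1}^{p-1}\mathbf 1\{x_{ij}\ne y_{ij}\}
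=\sum_{i,j}\sum_{\ell=1}^a\theta_i\,\mathbf 1\{x_{ij}=\ell\}\,\mathbf 1\{y_{ij}\ne\ell\}.
$$
The first expression vanishes exactly when $x=y$, since each inner sum lies between $0$ and $p-1$. The second is an inner product in dimension $\kappa a$. Theorem 1 applies.

(b) Let $H\ge2$ be an integer with $r(H-1)^2<p$, and let $X=\{0,\ldots,H-1\}^r$. Define vectors in $\mathbb F_p^{r+2}$ by
$$
u_x=(\|x\|^2,\,-2x,\,1),\qquad v_y=(1,\,y,\,\|y\|^2). \tag{4}
$$
Their inner product is the residue of the integer $\|x-y\|^2$, which lies in $[0,p)$. So (4) is a tangent system of size $H^r$.

When $p\ge r^3$ we may take $H=\lceil p^{1/3}\rceil$. Then $m=H^r$ satisfies $p^{r/3}\le m\le p^r$, and Theorem 1 gives $t\le32(r+4)r$. ∎

**Proof of Theorem 3.** Choose a prime $p$ with $r<p\le2r$. Then (4) with $H=2$ is a tangent system of size $2^r$ in $\mathbb F_p^{r+2}$. Let $g$ be the least power of two with $p^g\ge2^r$. Since $p\le2^r$, we have
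$$
r\log2\le g\log p\le2r\log2,
$$
and in particular $g\le2r$. Proposition 1 gives a linear $\mathrm{PSOA}(2^r,p,t)$ with $t=2h=8ge$ and $r+4\le e\le2r+8$. Thus $\log n=8ge\log p$ lies between $cr^2$ and $Cr^2$. It remains to label the digits, which does not affect the array property.

Let $\phi$ be the van der Corput sequence in base two. The number of $z\in\{0,\ldots,N-1\}$ with $\phi(z)<\theta$ is $N\theta+O(\log(N+1))$, uniformly in $\theta\in[0,1]$ [Niederreiter (1992), Chapter 3]. Let $\pi(z)\in\{0,\ldots,p-1\}$ be the rank of $\phi(z)$ among $\phi(0),\ldots,\phi(p-1)$. For each $j$, the condition $\pi(z)<j$ is equivalent to $\phi(z)<\theta$ for some $\theta$ with $p\theta=j+O(\log p)$. Consequently, for every interval $I$ of integers in $[0,p)$,
$$
\#\{z\in I:\pi(z)<j\}=|I|\,j/p+O(\log p). \tag{5}
$$

Identify $\mathbb F_p$ with $\{0,\ldots,p-1\}$. In every column, label the first $h$ digits by the identity and the last $h$ digits by $\pi$.

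Fix columns $x\ne y$. If $k\le h$ and $\lambda_k$ is identically one, then by (1) the two digits on a $k$-cell are $((z+z_0)\bmod p,\ \pi(z))$, $z\in\mathbb F_p$, for some $z_0$. The set of $z$ with $(z+z_0)\bmod p<i$ is a union of at most two intervals, so (5) gives $\delta_k=O(\log p)$.

If $k>h$, a $k$-cell for $(x,y)$ is a $(t-k+1)$-cell for $(y,x)$, with the same two distinguished digits. The same bound therefore holds when $\lambda_{t-k+1}$ is identically one.

At most $2(4g+2e)$ values of $k$ remain, and for these $\delta_k\le p$. By Lemma 1,
$$
\Delta(\{x,y\})\le O(t\log p)+2(4g+2e)p=O(\log n)+O(r^2)=O(\log n).\qquad∎
$$

**Proof of Theorem 4.** Let $M=m-1$ and $\ell=\min\{n,\lfloor M/2\rfloor\}$. Consider the $\ell$ runs whose first coordinate is less than $\ell/n$. For each of the other $M$ columns $j$, let $w_j\in\{-1,1\}^\ell$ have entry $1$ where coordinate $j$ is less than $\frac12$.

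The Gram matrix of the $w_j$ has trace $M\ell$ and rank at most $\ell$, so the sum of its squared entries is at least $M^2\ell$. Its diagonal contributes $M\ell^2$. Hence some $j\ne k$ satisfy
$$
(w_j\cdot w_k)^2\ge\frac{\ell(M-\ell)}{M-1}\ge\frac\ell2 .
$$
Among the $\ell$ runs, let $N_j$, $N_k$ and $N_{jk}$ count those with coordinate $j$, coordinate $k$, and both coordinates less than $\frac12$, respectively. Then
$$
w_j\cdot w_k=4(N_{jk}-\ell/4)-2(N_j-\ell/2)-2(N_k-\ell/2).
$$
Each bracket has absolute value at most $\Delta(\{1,j,k\})$. Thus $8\Delta(\{1,j,k\})\ge\sqrt{\ell/2}$, which proves the theorem. ∎
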